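\documentclass[amsmath,amssymb,twocolumn,amsfonts]{revtex4}
\def \beq {\begin{equation}}
\def \eeq {\end{equation}}
\def \tr {{\rm Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Further Comment on ``Spin-selective reactions of radical pairs act as quantum measurements'': exactly what a single radical pair can reveal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The magnetic field effects of spin chemistry arise because radical pairs recombine through separate singlet and triplet channels, at rates $k_S$ and $k_T$ \cite{steiner}. The traditional master equation for this process is Haberkorn's \cite{haberkorn}. Jones \& Hore proposed an alternative in which singlet-triplet coherence decays twice as fast \cite{JH}.

Kominis objected to their treatment of unrecombined pairs \cite{kom1}, and Jones, Maeda, Steiner and Hore replied \cite{reply}. In a second Comment \cite{kom2}, Kominis considered a single pair known not to have recombined. For $k_T=0$ and no Hamiltonian, the Jones-Hore theory gives
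\beq
d\rho/dt=k_S\big(Q_T\rho Q_T-\tr\{Q_T\rho\}\rho\big),\label{jh}
\eeq
where $Q_S$ and $Q_T$ denote the singlet and triplet projectors. He argued that trajectories without recombination cannot yield \eqref{jh}, and that its non-linearity is a defect.

It is now understood that both theories belong to one family, whose members differ by additional dephasing and by a reactive exchange shift \cite{JMH,tiersch,fay}. Non-linear equations like \eqref{jh} are known to describe conditional evolution \cite{clausen} and to be compatible with no-signalling \cite{RC}. An ensemble experiment on one molecular triad favored Haberkorn's dephasing rate \cite{maeda}.

Two questions remain. Which states can a single unrecombined pair have, if no master equation is presupposed? And by how much do the competing theories differ for one molecule, if every experiment is allowed? We find that the dilemma of \cite{kom2} dissolves, since non-linearity is compulsory whenever $k_S\neq k_T$. What remains is a measurable difference between the theories. For $k_T=0$, the case of \cite{kom2}, we show that it equals $(3+\sqrt{17})/12$ in trace distance, and we characterize everything that can be learned from a pair. There are four conclusions. The first obtains the known family from weaker assumptions. The other three are our main results.

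{\bf (i)} Let the Hamiltonian vanish. Consider any rule assigning to each pure initial state a survival probability and a state $\rho_t$ conditioned on survival. Assume only the following.

(A) A pair in a pure state of the singlet (triplet) subspace, nuclear spins included, recombines at rate $k_S$ ($k_T$) and keeps its state until it does.

(B) Ensembles with the same density matrix give the same joint statistics for survival and a subsequent spin measurement. This is required by no-signalling, because a distant party can choose between such ensembles \cite{gisin}.

Then the survival probability is $\tr\{\Phi_t\rho_0\}$, and $\rho_t=\Phi_t\rho_0/\tr\{\Phi_t\rho_0\}$, where
\begin{align}
\Phi_t\rho={}&a\,Q_S\rho Q_S+b\,Q_T\rho Q_T\nonumber\\
&+c\,Q_S\rho Q_T+\bar c\,Q_T\rho Q_S.\label{phi}
\end{align}
Here $a=e^{-k_St}$, $b=e^{-k_Tt}$, and $c=c(t)$ is any number with $|c|^2\leq ab$. If $k_S\neq k_T$, all these rules are non-linear, and any linear rule obeying (A) violates (B) by at least $|a-b|/4$ in probability. If $\Phi_t$ is a continuous semigroup, its generator is
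\begin{align}
\rho\mapsto{}&-\tfrac12\{K,\rho\}-iJ[Q_S,\rho]\nonumber\\
&+\gamma\big(Q_S\rho Q_S-\tfrac12\{Q_S,\rho\}\big),\label{gen}
\end{align}
with $K=k_SQ_S+k_TQ_T$, $\gamma\geq0$ and $J$ real.

We label the theories \eqref{gen} by $\theta=(\gamma,J)$. Haberkorn's is $(0,0)$ and that of Jones \& Hore is $(k_S+k_T,0)$. Every pure state remains pure only when $\gamma=0$. From here on $k_S>0$ and $k_T\geq0$ are known, and we put
\beq
r=\frac{\gamma}{(\sqrt{k_S}+\sqrt{k_T})^2},\qquad z=\frac{1+r}{2}+\frac{iJ}{k_S-k_T}.\label{rz}
\eeq
When $k_S=k_T$ we consider only $J=0$ and omit the last term.

An {\bf experiment} starts with $N$ unrecombined pairs and a finite auxiliary register, in any joint state. It is a finite sequence of waiting periods and instantaneous quantum operations. While waiting, each pair evolves by \eqref{gen}. The lost population enters product levels through the jump operators $R_\mu=\sqrt{k_\mu}\,VQ_\mu$, $\mu=S,T$, where $V$ copies the spin state isometrically to those levels. The operations are independent of $\theta$ and may act on everything jointly. Their only restriction is that their Kraus operators commute, for each pair, with the projector $\Pi=Q_S+Q_T$ on its unrecombined levels. The final state is denoted $\rho^{\rm out}_\theta$.

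This covers entangled preparations, intermediate measurements, feedback and measurements on the products. Arbitrary spin Hamiltonians, spin relaxation and continuous monitoring are limits of such sequences, so our bounds apply to them too.

{\bf (ii)} Let $e_z(\tau)=e^{-z\tau}\in L^2(0,\infty)$, and define
\beq
v_n(\theta)=r^{n/2}e_z^{\otimes(n+1)},\quad \sigma_\theta=\bigoplus_{n\geq0}\proj{v_n(\theta)}.\label{sigma}
\eeq
Since $\|v_n\|^2=r^n/(1+r)^{n+1}$, this is a density operator. For every experiment there is a quantum channel, independent of $\theta$, that maps $\sigma_\theta^{\otimes N}$ to $\rho_\theta^{\rm out}$ for all $\theta$. Conversely, if $k_T=0$, experiments that treat the pairs separately produce $\sigma_\theta^{\otimes N}$ to any accuracy in trace norm, uniformly on bounded sets of $\theta$. In this case a radical pair, with all possible ways of manipulating it, is equivalent to one copy of $\sigma_\theta$.

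{\bf (iii)} Let $D_N$ be the supremum, over all experiments, of the trace distance between the Haberkorn and Jones-Hore outputs. For equal priors, the infimum of the error probability in deciding between the theories is $(1-D_N)/2$ \cite{helstrom}. For $k_T=0$,
\beq
D_N=\tfrac12\Big[1-2^{-N}+\sqrt{(1+2^{-N})^2-4(4/9)^N}\Big],\label{DN}
\eeq
so the optimal error is asymptotic to $\frac12(4/9)^N$. For $k_S=k_T$, $D_N=1-(2/3)^N$. For all rates,
\beq
\frac13\leq D_1\leq\frac{3+\sqrt{17}}{12}\approx0.594,\label{range}
\eeq
and these two cases attain the two ends.

{\bf (iv)} For all rates, and any two theories with the same $J$, the infimum over all experiments of the fidelity $F(\rho,\rho')=\|\sqrt{\rho}\sqrt{\rho'}\|_1$ between the outputs is
\beq
\left[1+\frac{(\sqrt\gamma-\sqrt{\gamma'})^2}{2(\sqrt{k_S}+\sqrt{k_T})^2}\right]^{-N}.\label{fid}
\eeq

Several of our tools come from elsewhere. Channels that are equivalent to a fixed state are called environment-seizable in \cite{wilde}. Following an overlap through an arbitrary protocol, and arranging that the loss event is itself uninformative, are ideas from work on semi-transparent objects \cite{MM}. Our slowly fed clock is related to the catalyst construction of Belovs and Yolcu \cite{BY}. Counting jumps by rapid error detection is used to estimate rates in \cite{counting}. Adaptive discrimination of general Lindblad generators under a time budget is studied in \cite{salzmann}. In the present problem no time budget is imposed, and the limit is set by the loss of the molecule. To our knowledge the state \eqref{sigma} and the optima \eqref{DN}--\eqref{fid} are new.

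We begin with the proof of (i). By (B), the ensemble average of the survival probability times the conditional state depends only on $\rho_0$. It is affine in $\rho_0$, so it extends to a positive linear map $\Phi_t$. By (A), $\Phi_t$ multiplies the singlet block by $a$ and the triplet block by $b$. Take unit vectors $s$ and $u$ in the singlet and triplet subspaces, and put $Y=\Phi_t(\ket s\bra u)$. For all complex $\alpha,\beta$,
\beq
a|\alpha|^2\proj s+b|\beta|^2\proj u+\alpha\bar\beta Y+\bar\alpha\beta Y^\dagger\geq0.\label{pos}
\eeq
Evaluate this on a vector $v\perp s$. The result is affine in $\alpha$ and non-negative, so $\bra vY\ket v=0$. The same holds for $v\perp u$. By polarization, the compressions of $Y$ to $s^\perp$ and to $u^\perp$ vanish. Hence $Y=c\ket s\bra u+d\ket u\bra s$, where $c$ and $d$ may depend on $s$ and $u$.

For fixed $s$, the map $u\mapsto Y\ket s$ is antilinear and sends each triplet vector to a multiple of itself. The triplet subspace contains orthonormal vectors $u_1,u_2$, and $u_1$ can be chosen freely. Applying the map to $u_1+u_2$ gives $d_1=d_2$. It then sends $u_1+iu_2$ to $d_1(u_1-iu_2)$, which forces $d_1=0$. So every $\ket s\bra u$ is an eigenvector of $\Phi_t$. By linearity its eigenvalue is independent of $u$ at fixed $s$, and of $s$ at fixed $u$. This proves \eqref{phi}, and \eqref{pos} gives $|c|^2\leq ab$.

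Conversely, such a map is completely positive and does not increase the trace, so it is physically allowed. For a continuous semigroup $c(t)$ is an exponential. The bound on $|c|$ makes it $\exp[-(k_S+k_T+\gamma)t/2-iJt]$ with $\gamma\geq0$, which is \eqref{gen}.

If $q=\tr\{Q_S\rho_0\}$, the singlet probability in $\rho_t$ is $aq/[aq+b(1-q)]$. This is not affine when $a\neq b$. Suppose instead that $\rho_t=\Lambda\rho_0$ with $\Lambda$ linear, positive and trace-preserving, and that (A) holds. The operator $\Lambda^\dagger Q_S$ lies between $0$ and $1$, with expectation $1$ on singlets and $0$ on triplets, so it equals $Q_S$. For an equal mixture of $s$ and $u$, the probabilities to survive as a singlet and as a triplet are $a/2$ and $b/2$. For an equal mixture of $(s\pm u)/\sqrt2$ these two probabilities coincide, whatever the survival law. One of them therefore differs between the ensembles by at least $|a-b|/4$, although the density matrices are the same. This completes (i).

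The trajectories requested in \cite{kom2} also exist. Put $p(t)=1-q+qe^{-k_St}$ and condition on survival up to $t$. Let the pair stay in $\rho_0$ until it jumps, at most once, to $Q_T\rho_0Q_T/(1-q)$, with rate $k_S(1-q)/p(t-t')$ at time $t'$. Integrating this rate gives the probability $e^{-k_St}/p(t)$ of no jump. The average state at time $t$ is thus
\beq
\frac{e^{-k_St}\rho_0+(1-e^{-k_St})Q_T\rho_0Q_T}{p(t)},
\eeq
which solves \eqref{jh} and has the weights found in \cite{reply}. None of these trajectories recombines.

We turn to the first half of (ii). Define
\beq
L=\sqrt r\,\big(\sqrt{k_S}\,Q_S-\sqrt{k_T}\,Q_T\big).
\eeq
The Lindblad term of $L$ leaves the singlet and triplet blocks unchanged and damps their coherence at rate $\gamma/2$, so it reproduces the dephasing in \eqref{gen}. The reason for this choice is that $L^\dagger L=rK$. Also, for $k_S\neq k_T$ we have $Q_S=(K-k_T\Pi)/(k_S-k_T)$, and the state always commutes with $\Pi$. Each pair therefore evolves with the generator
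\beq
\rho\mapsto-zK\rho-\bar z\rho K+L\rho L^\dagger+\sum_\mu R_\mu\rho R_\mu^\dagger,\label{unravel}
\eeq
where $\sum_\mu R_\mu^\dagger R_\mu=K$, and $K$ and $L$ vanish on products.

Fix an experiment and purify its initial state. Expand each waiting period in the jumps $L$ and $R_\mu$, and each operation in its Kraus operators. A {\it record} lists the Kraus labels and the times and types of all jumps, and it determines an unnormalized state vector. The {\it status} $x$ of a record specifies, for each pair $i$, its number $n_i$ of $L$ jumps and whether it has recombined. Let $\psi_x(\theta)$ be the state vector regarded as a square-integrable function on the records of status $x$. Then $\rho_\theta^{\rm out}$ is the sum over $x$ of $\proj{\psi_x(\theta)}$, with the record and the purifying system traced out.

For two theories $\theta,\theta'$ put
\beq
g_x=\langle\psi_x(\theta')|\psi_x(\theta)\rangle,\quad y_{x,i}=\bra{\psi_x(\theta')}K_i\ket{\psi_x(\theta)}.
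\eeq
The operations leave every $g_x$ unchanged, because they preserve the trace and the status. During a waiting period, by \eqref{unravel}, each unrecombined pair $i$ in status $x$ contributes three terms to the time derivatives:
\begin{itemize}
\item $-(z+\bar z')y_{x,i}$ to $g_x$;
\item $\sqrt{rr'}\,y_{x,i}$ to $g_{x'}$, where $x'$ has $n_i$ increased by one;
\item $y_{x,i}$ to $g_{x''}$, where $x''$ has pair $i$ recombined.
\end{itemize}
The $y_{x,i}$ depend on the experiment, but they can be eliminated. Let
\beq
C_n=\langle v_n(\theta')|v_n(\theta)\rangle=\frac{(rr')^{n/2}}{(z+\bar z')^{n+1}}\label{Cn}
\eeq
for $n\geq0$, and $C_n=0$ for $n<0$. For every integer $n$,
\beq
-(z+\bar z')C_n+\sqrt{rr'}\,C_{n-1}+\delta_{n0}=0.\label{rec}
\eeq
Given non-negative integers $m=(m_1,\dots,m_N)$, define
\beq
h_m(x)=\prod_{i\ {\rm unrecombined}}\!\!C_{m_i-n_i}\prod_{i\ {\rm recombined}}\!\!\delta_{m_in_i}.
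\eeq
In the time derivative of the finite sum $\sum_xh_m(x)g_x$, the coefficient of $y_{x,i}$ contains the left side of \eqref{rec}, with $n=m_i-n_i$, as a factor. The sum is therefore conserved. Its initial value gives
\beq
\sum_xh_m(x)g_x=\prod_{i=1}^NC_{m_i}.\label{cons}
\eeq

Both sides of \eqref{cons} are inner products. The right side is that of the vectors $X_m(\theta)=\bigotimes_iv_{m_i}(\theta)$. The left side is that of
\beq
W_m(\theta)=\bigoplus_x\Big[\psi_x(\theta)\otimes\!\!\bigotimes_{i\ {\rm unrecombined}}\!\!v_{m_i-n_i}(\theta)\Big],
\eeq
where $x$ runs over the statuses with $n_i\leq m_i$ for all pairs and $n_i=m_i$ for the recombined ones. Since \eqref{cons} holds for all $\theta,\theta'$, a single isometry $U_m$ on the closed span of the $X_m(\theta)$ maps $X_m(\theta)$ to $W_m(\theta)$ for every $\theta$.

Now $\sigma_\theta^{\otimes N}=\bigoplus_m\proj{X_m(\theta)}$. The required channel reads $m$ and applies $U_m$, preparing some fixed state on the complement of the span. It then discards $m$, $x$, the record, the purifying system and the added factors $v$. Because $\sum_n\|v_n\|^2=1$, the sum over $m$ leaves exactly $\rho_\theta^{\rm out}$.

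For the second half of (ii), let $k_T=0$ and choose units with $k_S=1$. It suffices to treat one pair. We use a singlet $\ket S$ and a triplet $\ket T$ with the same nuclear state. A pair in $\ket T$ does not evolve. The idea is to start the reaction in a superposition of times that is much broader than the singlet lifetime. The moment of an event then carries no information, and the amplitude $e^{-z\tau}$ remains stored in a clock.

We first construct an elementary probe. Let $P$ be a projector on the register. Start in $\ket T$ and, controlled on $P$, rotate $\ket T$ to $\sqrt{1-\epsilon}\ket T+\sqrt\epsilon\ket S$. Wait for a time $\epsilon^2$ and undo the rotation. Then determine whether the pair has recombined, is a singlet (a {\it click}), or is a triplet ({\it no event}). To first order in the waiting time, \eqref{unravel} gives the following maps of the register state $\chi$:
\begin{align}
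\text{recombination:}\quad&\epsilon^3P\chi P,\nonumber\\
\text{click:}\quad&r\epsilon^3(1-\epsilon)P\chi P,\\
\text{no event:}\quad&\chi-\epsilon^3(zP\chi+\bar z\chi P)+r\epsilon^4P\chi P.\nonumber
\end{align}
The remainders are $O(\epsilon^4)$ in diamond norm, uniformly for bounded $\theta$.

Compare this with the ideal instrument ${\cal I}_\delta$ whose three outcomes are
\beq
wP\chi P,\qquad rwP\chi P,\qquad E\chi E^\dagger,\label{ideal}
\eeq
where $E=1-P+e^{-z\delta}P$ and $w=(1-e^{-(1+r)\delta})/(1+r)$. Our probe equals ${\cal I}_{\epsilon^3}$ up to $O(\epsilon^4)$. Applying ${\cal I}_\delta$ and then, if there was no event, ${\cal I}_{\delta'}$ gives exactly ${\cal I}_{\delta+\delta'}$. Diamond-norm errors at most add. Hence $\delta/\epsilon^3$ probes, stopped at the first event, realize ${\cal I}_\delta$ with error $O(\delta\epsilon)$. We may therefore use ${\cal I}_\delta$ itself.

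Next prepare a clock in the state $M^{-1/2}\sum_{j=1}^M\ket j$. In round $\ell=1,\dots,M$ apply ${\cal I}_\delta$ with $P=\sum_{j\leq\ell}\proj j$, and stop at the first event. Just before round $\ell$, each component $j\leq\ell$ has amplitude $M^{-1/2}e^{-z(\ell-j)\delta}$. If an event occurs in that round, relabel the clock by the age $\nu=\ell-j$ and discard $\ell$. The unnormalized clock state accompanying recombination is then
\beq
\frac wM\sum_{\ell=1}^M\proj{f_\ell},\qquad \ket{f_\ell}=\sum_{\nu=0}^{\ell-1}e^{-z\nu\delta}\ket\nu.\label{clock}
\eeq
The state accompanying a click is $r$ times this.

As $M\to\infty$, \eqref{clock} tends to $w\proj{f_\infty}$ in trace norm. Since $w\|f_\infty\|^2=1/(1+r)$, the probability that no event occurs tends to zero. Identify $\ket\nu$ with the normalized indicator function of $[\nu\delta,(\nu+1)\delta)$. Then $\sqrt w f_\infty$ becomes $\sqrt{w/\delta}\,e^{-z\delta\lfloor\tau/\delta\rfloor}$, which tends to $e_z$ in $L^2$ as $\delta\to0$. One clock thus yields $\proj{e_z}$ together with recombination, and $r\proj{e_z}$ together with a click.

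After a click, keep the clock, rotate the pair back to $\ket T$, and repeat with a new clock. The outcome of $n$ clicks followed by recombination leaves $\proj{v_n(\theta)}$. Allowing only $n_0$ clocks loses the probability $[r/(1+r)]^{n_0}$. Choosing in turn $n_0$, $\delta$, $M$ and $\epsilon$ gives a finite experiment whose output is as close to $\sigma_\theta$ as desired. All the limits are uniform for bounded $\theta$, because ${\rm Re}\,z\geq1/2$. This completes (ii).

To obtain (iii), recall that channels cannot increase the trace distance. By (ii), the distance between the states $\sigma^{\otimes N}$ is thus an upper bound for all rates, and is the exact supremum for $k_T=0$. In Haberkorn's theory $\sigma^{\otimes N}$ is the pure state $\Psi=e_{1/2}^{\otimes N}$, which lies in the sector $m=0$. For a theory $\theta$, that sector contains $\Psi'=e_z^{\otimes N}$, with
\begin{align}
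B&=\|\Psi'\|^2=(1+r)^{-N},\nonumber\\
G&=|\langle\Psi|\Psi'\rangle|^2=|z+\tfrac12|^{-2N}.
\end{align}
The other sectors contribute only negative eigenvalues to the difference of the two states. On the span of $\Psi$ and $\Psi'$, the operator $\proj\Psi-\proj{\Psi'}$ has trace $1-B$ and determinant $G-B\leq0$. The trace distance is its positive eigenvalue,
\beq
\tfrac12\Big[1-B+\sqrt{(1-B)^2+4(B-G)}\Big].\label{lam}
\eeq
For the Jones-Hore theory with $k_T=0$ we have $r=z=1$, so $B=2^{-N}$ and $G=(4/9)^N$. This proves \eqref{DN}. A relative shift $J$ only lowers $G$. Hence \eqref{DN} is also the distance from the Jones-Hore theory to the nearest theory \eqref{gen} in which an unrecombined pair keeps a wavefunction.

For general rates the Jones-Hore theory has $1/2\leq r\leq1$. With $N=1$ we have $1-B=r/(1+r)$ and $B-G=r^2/[(1+r)(2+r)^2]$. Both increase on $0<r\leq1$, the second having logarithmic derivative $4/[r(2+r)]-1/(1+r)>0$. So \eqref{lam} is largest at $r=1$, which gives the upper bound in \eqref{range}.

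For a lower bound when $k_T>0$, prepare $\sqrt{q_0}\ket S+\sqrt{1-q_0}\ket T$ with $q_0=\sqrt{k_T}/(\sqrt{k_S}+\sqrt{k_T})$. At intervals $\Delta$, check whether the pair has recombined, is still in this state, or is in the orthogonal one (a click). Reset it after a click. With $\kappa=\sqrt{k_Sk_T}$, the probabilities per interval of recombination and of a click are, up to $O(\Delta^2)$,
\begin{align}
p_1&=[q_0k_S+(1-q_0)k_T]\Delta=\kappa\Delta,\nonumber\\
p_2&=\gamma q_0(1-q_0)\Delta=r\kappa\Delta.\label{count}
\end{align}
For a long experiment with $\Delta\to0$, the probability of no click before recombination tends to $1/(1+r)$. In Haberkorn's theory it tends to one. Therefore
\beq
D_N\geq1-(1+r)^{-N}.\label{lower}
\eeq
For $k_T=0$ the same inequality follows from \eqref{lam}. Since $r\geq1/2$, the lower bound in \eqref{range} follows.

When $k_S=k_T=k$, \eqref{lower} is an equality. In this case $K=k\Pi$. On a record without $L$ jumps, the Jones-Hore vector is the Haberkorn vector multiplied by $\exp(-rk\sum_i\tau_i/2)$, where $\tau_i$ is the time for which pair $i$ has lived. Both outputs therefore dominate the same positive operator, whose trace is the Haberkorn average of $\exp(-rk\sum_i\tau_i)$. Whatever the operations, the $\tau_i$ are independent exponential times of rate $k$, truncated at the end of the experiment. The trace is thus at least $(1+r)^{-N}$, and so $D_N\leq1-(1+r)^{-N}$. Setting $r=1/2$ completes (iii).

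Finally we prove (iv). For equal $J$ we have $z+\bar z'=1+(r+r')/2$, and \eqref{Cn} gives
\beq
F(\sigma_\theta,\sigma_{\theta'})=\sum_{n\geq0}C_n=\frac1{1+(\sqrt r-\sqrt{r'})^2/2}.\label{Fs}
\eeq
Fidelity is multiplicative and cannot decrease under a channel, so \eqref{fid} is a lower bound. For $k_T=0$ it is approached by (ii). For $k_T>0$ use the counting experiment \eqref{count}, with $p_0=1-p_1-p_2$. Summing over all sequences of outcomes, the fidelity of the two records tends, for long experiments, to
\beq
\frac{\sqrt{p_1p_1'}}{1-\sqrt{p_0p_0'}-\sqrt{p_2p_2'}}.
\eeq
This tends to \eqref{Fs} as $\Delta\to0$. Treating the $N$ pairs independently gives \eqref{fid}.

It is instructive to compare the optimum with simpler tests for $k_T=0$. In the experiment of \cite{kom2} one prepares a pair, waits and measures. The two outputs then differ by $(e^{-k_St/2}-e^{-k_St})(Q_S\rho_0Q_T+Q_T\rho_0Q_S)$, so their trace distance is at most $1/8$. Counting clicks gives $1/2$, and an error $\frac12 2^{-N}$ with $N$ pairs. Keeping the clocks gives $0.594$, and an error asymptotic to $\frac12(4/9)^N$.

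The clocks also allow something that counting does not. An outcome that is impossible in the Jones-Hore theory corresponds, by (ii), to a measurement operator that annihilates $\Psi'$. Its probability in Haberkorn's theory is at most $1-G/B=1-(8/9)^N$, with equality for the projector on the part of $\Psi$ orthogonal to $\Psi'$. If Haberkorn is right, a {\bf single} molecule can therefore refute the Jones-Hore theory with probability approaching $1/9$, while the risk of a false refutation approaches zero.

The optima assume ideal control and a reaction operator unaffected by that control, so they are limits on what can be achieved rather than practical recipes. They concern the total dephasing $\gamma$, and cannot tell whether it originates in the reaction or elsewhere \cite{JMH}. For unequal non-zero rates we have found the optimal fidelity exactly, but have only bounded $D_N$ between \eqref{lower} and \eqref{lam}. The Jones-Hore theory is consistent for a single pair, and when $k_T=0$ its distance from Haberkorn's theory is exactly $(3+\sqrt{17})/12$.

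\end{document}
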